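\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\av}{\alpha^{\vee}}

\begin{document}

\begin{center}
\bf\large FANO SYMMETRIC VARIETIES OF RANK TWO: A SHORT PROOF
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ruzzi determined the locally factorial Fano symmetric varieties of rank 2 and the smooth ones among them. We give a short proof of this classification, valid for semisimple and for reductive groups. Ampleness is reduced, once for all restricted root systems, to a condition on the coordinates of the simple coroots in a basis formed by two boundary valuations. For semisimple groups the same argument yields the quasi-Fano varieties.
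\end{abstract}

{\small\ \ \ \textit{keywords}: Symmetric varieties, Fano varieties, colored fans.}

\bigskip

A normal complex projective variety is Fano when its anticanonical divisor is Cartier and ample, and quasi-Fano when this divisor is Cartier, nef and big. A symmetric variety is a normal equivariant embedding of $G/H$, where $G$ is a connected reductive group with an involution $\theta$ and $G^\theta\subset H\subset N_G(G^\theta)$. Such embeddings are described by colored fans, which are planar when the rank is two.

The locally factorial and the smooth Fano symmetric varieties of rank two were classified by Ruzzi in \cite{Ru12}: see Theorem 5.1 there for $G$ semisimple and Theorem 5.3 for $G$ reductive (we use the numbering of the 2010 preprint). Later, Gagliardi and Hofscheier \cite{GH} encoded Gorenstein Fano spherical varieties by polytopes. Polytopes were used in \cite{DM} to list the locally factorial ones of rank at most two and dimension at most four, and in \cite{LPY} to list the Gorenstein Fano compactifications of the semisimple groups of rank two.

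The proof in \cite{Ru12} goes through nine cases to locate the cones with a color and treats the toroidal varieties separately. It then tests ampleness on each candidate fan, and starts a new enumeration when $G$ is not semisimple. Here we obtain both theorems from three observations.
\begin{itemize}
\item Apart from an evident condition on the colors, the cones with a color can be ignored when testing ampleness (Lemma \ref{ignore}).
\item The fan and the Fano condition can then be read from the two outermost $G$-stable divisors, except for one toroidal family (Proposition \ref{shape}).
\item The nine cases follow by evaluating a root on one linear relation (Lemma \ref{inner}).
\end{itemize}
The second point uses the relation between three consecutive rays which is classical for toric surfaces (\cite{Fu}, \S2.5). The resulting bounds on the number of rays are also found in \cite{Ru12}, Lemmas 5.2 and 5.6.

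No result of \cite{Ru12} is used. Our tools are the general ones on which that paper also relies, and they are stated in \S1. The classification is proved in \S\S2--3. In \S4 we add the quasi-Fano varieties, which are the subject of \cite{Ru12}, Theorem 5.2. We do not discuss the results of \cite{Ru12} on blow-ups in higher rank.

\section{Introduction and notations}

\subsection{Restricted roots and colors}\label{roots}

For this subsection see \cite{V}, \S2, or \cite{Ti}, \S26. Let $G/H$ be a symmetric space of rank two. Fix a maximally split torus $T$ and a Borel subgroup $B\supset T$ with $BH$ open in $G$. Let $\Lambda\cong\Z^2$ be the cocharacter lattice of $T/(T\cap H)$.

The nonzero weights $\beta-\theta(\beta)$, with $\beta$ a root of $G$, form the restricted root system $R$. Its rank $s$ is $2$ if $G$ is semisimple. If $s=0$, then $G/H$ is a torus and one gets the five toric Del Pezzo surfaces, so we assume $s\in\{1,2\}$.

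For a simple root $\al$ of $R$, let $\av$ be the coroot of $2\al$ if $2\al\in R$, and the coroot of $\al$ otherwise. Thus $\al(\av)$ is $1$ in the first case and $2$ in the second. The roots are integral on $\Lambda$ and the coroots belong to $\Lambda$. For $s=2$ this says that $\Lambda$ lies between the coroot lattice $Q^\vee$ and the coweight lattice $P^\vee$. When $G$ is semisimple and simply connected, these two lattices correspond to $H=G^\theta$ and to $H=N_G(G^\theta)$.

Each $B$-stable prime divisor $D$ of an embedding defines a vector $\rho(D)\in\Lambda$. If $D$ is $G$-stable, this is a primitive vector of the valuation cone
\[V=\{v\in\Lambda_\R:\ \al(v)\le0\text{ for every simple root }\al\}.\]
The other $B$-stable prime divisors are the \emph{colors}. Their images are the simple coroots, and each simple coroot comes from one or two colors. We call $\av$ \emph{single} if it comes from one.

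If $\av$ is not single and $2\al\notin R$, both colors are moved by the same simple root of $G$. This root is then $\al/2$ and is integral on $\Lambda$ (\cite{Ru11}, \S1, and \cite{GH}, \S1). Hence \emph{$\av$ is single whenever $2\al\notin R$ and $\al$ takes an odd value on $\Lambda$}.

\subsection{Colored fans}\label{fans}

A compactification $X$ of $G/H$ is determined by its colored fan \cite{Kn}. The maximal cones are two-dimensional and correspond to the closed orbits. The cone of a closed orbit $Y$ is spanned by the $\rho(D)$ with $D\supset Y$. These cones are strictly convex, their interiors meet $V$, and their intersections with $V$ subdivide $V$. Conversely, every such collection of colored cones comes from a compactification.

The variety $X$ is locally factorial if and only if each closed orbit lies in exactly two $B$-stable prime divisors and their vectors form a basis of $\Lambda$ (\cite{Br89}, Proposition 3.1).

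\subsection{Ampleness and smoothness}\label{ample}

Let $\sum n_DD$ be a $B$-stable Cartier divisor on $X$. For a maximal cone $C$ with closed orbit $Y$, let $k_C$ be the linear form such that $k_C(\rho(D))=n_D$ for all $D\supset Y$. By \cite{Br89}, Th\'eor\`eme 3.3 (see also \cite{Ti}, \S17), the divisor is ample if and only if
\begin{equation}\label{brion}
k_C(\rho(D))<n_D\qquad\text{for every $C$ and every }D\not\supset Y.
\end{equation}
It is nef if and only if the weak inequalities hold.

The divisor $-K_X$ has coefficient $1$ on each $G$-stable prime divisor and coefficient $a_\al=\kappa(\av)\ge1$ on each color over $\av$ (\cite{Br97}, \S4). Here $\kappa$ is the sum of the positive roots of $G$ not fixed by $\theta$. From now on $k_C$ refers to this divisor, and we write $a_i$ for $a_{\al_i}$.

If $R$ is reduced, $a_\al$ is the multiplicity of $\al$. Thus $a_1=a_2\in\{1,2,4,8\}$ in type $A_2$, and $a_1=a_2\in\{1,2\}$ in type $G_2$. In both types the value $1$ occurs exactly for the split involution, that is, for those of $SL_3/SO_3$ and of $G_2/(SL_2\times SL_2)$.

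Two colors with the same image have the same coefficient. So, by (\ref{brion}), \emph{in any Fano compactification a closed orbit contained in one of them is contained in the other}. If $X$ is also locally factorial, every coroot spanning a ray of its fan is therefore single.

Smoothness can be tested along the closed orbits. Let $X$ be locally factorial. Then $X$ is smooth along $Y$ if no color contains $Y$. If the cone of $Y$ is $\cone(\av,v)$ with $v\in V$, the criterion of \cite{Ru11}, Theorems 2.1 and 2.2, says that $X$ is smooth along $Y$ if and only if
\begin{equation}\label{smooth}
2\al\notin R,\quad\text{and moreover}\quad\al(v)=-1\ \text{ if $\av$ is single.}
\end{equation}
(The last condition is written there in the basis $\lambda_1,\lambda_2$ dual to $\av,v$: the weight $\lambda_1-\frac12\lambda_2$ must be the fundamental weight $\frac12\al$.)

\section{The chain of a compactification}

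The two boundary rays of $V$ are its \emph{walls}. Exactly one simple root vanishes on each wall. If $s=1$, then $V$ is a half-plane and the walls have primitive generators $f$ and $-f$.

Let $\tau$ be a wall and $\al$ its root. A primitive vector $v\in V$ is an \emph{end} for $\tau$ if
\begin{itemize}
\item either $v\in\tau$,
\item or $(\av,v)$ is a basis of $\Lambda$ and $\tau$ passes through the interior of $\cone(\av,v)$.
\end{itemize}
In the second case the end is \emph{colored}.

A \emph{chain} is a sequence $(v_1,\dots,v_n)$, $n\ge1$, of distinct primitive vectors of $V$, ordered from one wall to the other, with two properties: consecutive vectors form a basis of $\Lambda$, and $v_1,v_n$ are ends for the first and the second wall respectively. We identify a chain with its reverse.

\begin{lem}\label{chain}
The locally factorial compactifications of $G/H$ correspond bijectively to the chains together with a choice, for each colored end, of a color over its coroot. The maximal cones are the $\cone(v_j,v_{j+1})$ and the cones $\cone(\av,v)$ of the colored ends.
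\end{lem}

\noindent{\em Proof.} If $s=2$, then $V\subset\cone(-\av_1,-\av_2)$, so no maximal cone is spanned by two coroots. Hence a maximal cone is either spanned by two vectors of $V$, or equal to $\cone(\av,v)$ with $v\in V$. On the latter cone, a simple root other than $\al$ is nonpositive. This cone therefore meets $V$ in the sector between $v$ and a wall with root $\al$. The conditions of \S\ref{fans} now become the definition of a chain. $\square$

\medskip

Suppose that $s=2$, that $\{i,j\}=\{1,2\}$, and that $v$ is a colored end with root $\al_i$. Since $v\in\cone(-\av_1,-\av_2)$ and $(\av_i,v)$ is a basis, we have
\begin{equation}\label{rel}
\av_j=-\mu\av_i-\nu v\qquad\text{with integers }\mu\ge0,\ \nu\ge1.
\end{equation}
Moreover $\mu\ge1$ if $v$ is interior to $V$.

Given a chain, let $k_j$ be the linear form equal to $1$ on $v_j$ and on $v_{j+1}$.

\begin{lem}\label{ignore}
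A locally factorial compactification is Fano if and only if the coroots of its colored ends are single and, for $1\le j<n$,
\[k_j(v_i)<1\quad(i\ne j,j+1),\qquad\qquad k_j(\av)<a_\al\quad(\al\text{ simple}).\]
Its anticanonical divisor is nef if and only if the corresponding weak inequalities hold, with no condition on the colors.
\end{lem}

\noindent{\em Proof.} The displayed inequalities are (\ref{brion}) for the cones without colors, so all the conditions are necessary by \S\ref{ample}. Assume them. We check (\ref{brion}) for the cone of a colored end, say $C=\cone(\av,v_1)$.

There is no second color over $\av$. On the other simple coroot, if there is one, $k_C$ is negative by (\ref{rel}). If $n\ge2$, the form $k_C-k_1$ vanishes on $v_1$ and takes the positive value $a_\al-k_1(\av)$ on $\av$. The line $\R v_1$ strictly separates $\av$ from $v_2,\dots,v_n$. Hence $k_C(v_i)<k_1(v_i)\le1$ for $i\ge2$.

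For nefness the argument is the same with weak inequalities, and a second color over $\av$ only gives an equality. $\square$

\begin{prop}\label{shape}
A locally factorial compactification is Fano if and only if the coroots of its colored ends are single and its chain is one of the following:
\begin{itemize}
\item[(A)] $(v)$;
\item[(B)] $(v,w)$, where $x+y<a_\al$ for each simple coroot $\av=xv+yw$;
\item[(C)] $(v,v+w,w)$, where $\max(x,y)<a_\al$ for each simple coroot $\av=xv+yw$;
\item[(D)] $(f,v,-f)$ or $(f,v+f,v,-f)$, where $s=1$ and $k_j(\av)<a_\al$ for all $j$.
\end{itemize}
In (B) and (C) the two ends $v,w$ form a basis of $\Lambda$.
\end{prop}

\noindent{\em Proof.} Consecutive vectors form bases with the same orientation, so
\begin{equation}\label{b}
v_{j-1}+v_{j+1}=b_jv_j,\qquad b_j\in\Z\qquad(1<j<n).
\end{equation}
The left side lies in $V$ and $v_j$ is interior to $V$, so $b_j\ge0$. In the Fano case $b_j-1=k_{j-1}(v_{j+1})<1$, so $b_j\in\{0,1\}$.

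If $b_j=0$, then $v_{j+1}=-v_{j-1}$. If $b_j=b_{j+1}=1$, then $v_{j+2}=-v_{j-1}$. Opposite primitive vectors of $V$ must be $\pm f$, so they are the ends of the chain, which then has one of the two forms in (D). Otherwise $n\le3$ and the chain has the form in (A), (B) or (C).

Conversely, in all these chains $k_j(v_i)\in\{0,-1\}$ for $i\ne j,j+1$. So only the inequalities $k_j(\av)<a_\al$ of Lemma \ref{ignore} remain. There are none in (A). In (B) we have $k_1(\av)=x+y$, and in (C) we have $k_1(\av)=x$ and $k_2(\av)=y$. $\square$

\section{Fano symmetric varieties of rank 2}

It remains to find the ends. We denote a variety by its chain in square brackets, with the coroot written next to each colored end. The entries form the set called $\Delta[p]$ in \cite{Ru12}, and adjacent entries span the maximal cones.

For $s=2$, let $e_1,e_2$ be the primitive generators of the walls, with $\al_i(e_j)=0$ for $i\ne j$. Put $d=[\Lambda:\Z e_1+\Z e_2]$.

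\subsection{Irreducible restricted root systems}

\begin{lem}\label{inner}
Let $R$ be irreducible of rank two, and let $v$ be an end interior to $V$. Then $R=A_2$, $\Lambda=Q^\vee$, and $v$ is equal to $u:=-\av_1-\av_2$.
\end{lem}

\noindent{\em Proof.} The end is colored, say with root $\al_i$. Apply $\al_j$ to (\ref{rel}):
\[2\ \ge\ \al_j(\av_j)\ =\ \mu\,|\al_j(\av_i)|+\nu\,|\al_j(v)|.\]
The four factors on the right are positive integers, so they all equal $1$. Thus $v=u$, $\Lambda=Q^\vee$, $\al_j(\av_j)=2$ and $\al_j(\av_i)=-1$. Now $u$ is a colored end for the other wall too, so the same equalities hold with $i$ and $j$ exchanged. Hence $R=A_2$. $\square$

\medskip

Put $t_i=-\al_i(e_i)$, so that $\av_j=-\sum_i\al_i(\av_j)e_i/t_i$. The index $[P^\vee:Q^\vee]$ is $3,2,1,1$ for $A_2,B_2,BC_2,G_2$, so there are six pairs $(R,\Lambda)$. The Cartan matrices give the table below, where $\al_1$ is long in $B_2$ and short in $G_2$, and $2\al_2$ is a root in $BC_2$.
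\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c|c|}\hline
R,\ \Lambda& t_1,t_2& d&\av_1&\av_2\\\hline\hline
A_2,\ P^\vee&1,1&1&-2e_1+e_2&e_1-2e_2\\\hline
A_2,\ Q^\vee&3,3&3&(-2e_1+e_2)/3&(e_1-2e_2)/3\\\hline
B_2,\ P^\vee&1,1&1&-2e_1+e_2&2e_1-2e_2\\\hline
B_2,\ Q^\vee&2,1&1&-e_1+e_2&e_1-2e_2\\\hline
BC_2&1,1&1&-2e_1+e_2&e_1-e_2\\\hline
G_2&1,1&1&-2e_1+3e_2&e_1-2e_2\\\hline
\end{array}
\]
By \S\ref{roots} all these coroots are single, except possibly $\av_1$ for $(B_2,Q^\vee)$ and $\av_2$ for $BC_2$.

\begin{thm}[Ruzzi]\label{irr}
Let $R$ be irreducible of rank two. The locally factorial Fano compactifications of $G/H$ are:
\begin{enumerate}
\item $[\av_1,e_1]$, if $\av_1$ is single and $R\ne G_2$;
\item $[\av_2,e_2]$, if $\av_2$ is single and $(R,\Lambda)\ne(B_2,P^\vee)$;
\item $[e_1,e_2]$, if $d=1$ and $G/H\ne G_2/(SL_2\times SL_2)$;
\item $[e_1,e_1+e_2,e_2]$, if $d=1$, $R\ne G_2$ and $a_1,a_2\ge2$, with $a_2\ge3$ in the case $(B_2,P^\vee)$;
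\item $[\av_1,u,\av_2]$ and $[\av_i,u,e_i]$ for $i=1,2$, if $(R,\Lambda)=(A_2,Q^\vee)$;
\item $[\av_i,u,u+e_i,e_i]$ for $i=1,2$, if $(R,\Lambda)=(A_2,Q^\vee)$ and $a_1\ge2$, that is, $G/H\ne SL_3/SO_3$.
\end{enumerate}
The singular ones are those of items 1 and 2 for $(A_2,Q^\vee)$, of item 1 for $(B_2,Q^\vee)$, and of item 2 for $BC_2$.
\end{thm}

\noindent{\em Proof.} By Lemma \ref{inner} every end is $e_1$, $e_2$ or $u$. We apply Proposition \ref{shape}.

I) The chains of type (A) are $(u)$ in the case $(A_2,Q^\vee)$, and $(e_i)$ whenever $(\av_i,e_i)$ is a basis. The latter condition says that the coefficient of $e_j$ in $\av_i$, for $j\ne i$, is $1/d$. The table shows that it fails only in the two cases excluded in items 1 and 2.

II) The ends $e_1,e_2$ form a basis exactly when $d=1$. The coordinates of each coroot in the table have sum at most $0$, except for $\av_1$ in $G_2$, where the sum is $1$. So (B) gives item 3. Condition (C) asks that the positive coordinate of $\av_i$ be less than $a_i$. This gives item 4.

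III) In the case $(A_2,Q^\vee)$ the ends can also be $u=(e_1+e_2)/3$ and $e_i$. They form a basis, in which $\av_i=u-e_i$ and $\av_j=-2u+e_i$. So (B) always holds, and (C) holds exactly when $a_1=a_2\ge2$.

Finally, $\al_i(u)=-1$ and $\al_i(e_i)=-t_i$, so (\ref{smooth}) gives the singular cases. $\square$

\medskip

The preprint of \cite{Ru12} lists $[\av_i,e_i]$ as singular in type $A_2$ without mentioning $H$. The restriction to $\Lambda=Q^\vee$ is needed: for $SL_3/N(SO_3)$ this variety is the $\mathbb P^5$ of conics.

\subsection{Reducible restricted root systems}\label{red}

The following notation serves both when $s=2$ with $R$ reducible and when $s=1$. Let $\al$ be a simple root. Write $\av=-ce$ with $e$ primitive and $c>0$. Let $f$ be the primitive generator of a wall with root $\al$, and put $d=[\Lambda:\Z e+\Z f]$. For $s=2$ and $\al=\al_i$ we have $(e,f)=(e_i,e_j)$, so $d$ keeps its meaning.

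Let $m$ be the largest integer such that $cm<a_\al$. For $\al=\al_i$ we write $c_i$ and $m_i$; the $m_i$ are the integers so denoted in \cite{Ru12}. We call $\al$ \emph{good} if $c=1$ and $\av$ is single.

Write $\al(\Lambda)=g\Z$ with $g>0$. The kernel of $\al$ on $\Lambda$ is $\Z f$, so $\al(e)=-dg$ and
\[cdg=\al(\av)\le2.\]
Thus $d\le2$. If $d=2$, then $c=g=1$ and $2\al\notin R$, so $\al$ is good. In that case $\Lambda$ is generated by $(e\pm f)/2$, because $e$ and $f$ are primitive.

\emph{From now on $p$ and $q$ denote integers, which are required to be odd when $d=2$.} The vectors which form a basis with $e$ are the $(pe\pm f)/d$. Those which form a basis with $f$ are the $(\pm e+pf)/d$.

\begin{lem}\label{ends}
The wall generated by $f$ has colored ends only if $c=1$. They are then the vectors $(pe+f)/d$ with $p\ge1$. If $\al$ is good, the variety is smooth along the closed orbit of such an end if and only if $d=2$ and $p=1$.
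\end{lem}

\noindent{\em Proof.} A member of a basis is primitive, so $\av=-e$ and the end is $v=(pe\pm f)/d$. The vector $f$ is interior to $\cone(-e,v)$ exactly when the sign is $+$ and $p>0$. Since $\al(\av)=dg$ and $\al(v)=-pg$, condition (\ref{smooth}) reads $dg=2$ and $pg=1$. $\square$

\begin{thm}[Ruzzi]\label{dec}
Let $R$ be reducible of rank two. For $\{i,j\}=\{1,2\}$ put $u^i_p=(pe_i+e_j)/d$. The locally factorial Fano compactifications of $G/H$ are:
\begin{enumerate}
\item $[e_1,e_2]$ and $[e_1,e_1+e_2,e_2]$, if $d=1$;
\item $[\av_i,u^i_p,e_i]$, if $\al_i$ is good and $1\le p\le m_j+d$;
\item $[\av_i,u^i_p,u^i_{p+d},e_i]$, if $\al_i$ is good and $1\le p\le m_j$;
\item $[\av_1,(e_1+e_2)/d,\av_2]$, if $\al_1$ and $\al_2$ are good.
\end{enumerate}
For $d=1$ the smooth ones are those of item 1. For $d=2$ they are those of items 2 and 3 with $p=1$, and that of item 4.
\end{thm}

\noindent{\em Proof.} I) If no end is colored, the ends are $e_1,e_2$, so $d=1$. Since $\av_i=-c_ie_i$, both (B) and (C) hold.

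II) If one end is colored, the ends are $u^i_p$ and $e_i$ by Lemma \ref{ends}. They form a basis, in which
\[\av_i=-e_i,\qquad\av_j=c_j(-d\,u^i_p+p\,e_i).\]
So (B) reads $c_j(p-d)<a_j$, and (C) reads $c_jp<a_j$.

III) Two colored ends $u^1_p$ and $u^2_q$ come in this order from $e_2$ to $e_1$. Comparing slopes gives $p\le1/q$. Hence $p=q=1$, the two ends coincide, and the chain has type (A).

Smoothness is decided by Lemma \ref{ends}. $\square$

\subsection{Fano varieties with $G$ reductive}

We turn to the case $s=1$, keeping the notation of \S\ref{red}.

\begin{thm}[Ruzzi]\label{reductive}
Let $s=1$ and put $z_p=(e+pf)/d$. The locally factorial Fano compactifications of $G/H$ are:
\begin{enumerate}
\item $[f,z_p,-f]$, if $|p|\le m+d$;
\item $[f,z_{p+d},z_p,-f]$, if $-m-d\le p\le m$;
\item $[\av,z_1,-f]$, $[\av,z_1,z_{1-d},-f]$ and their images under $f\mapsto-f$, if $\al$ is good;
\item $[\av,z_1,z_{-1},\av]$ and $[\av,z_1,e,z_{-1},\av]$, if $d=2$.
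\end{enumerate}
The singular ones are those of item 3 with $d=1$.
\end{thm}

\noindent{\em Proof.} I) If no end is colored, the ends are $\pm f$. The chain then has type (D), with $v=z_p$. We have $\av=c(pf-dz_p)$. So the form of $\cone(\pm f,z_p)$ takes the value $c(\pm p-d)$ on $\av$, and the form of $\cone(z_{p+d},z_p)$ takes the value $-cd$. This gives items 1 and 2.

II) If one end is colored, the ends are $(pe+f)/d$ and $-f$, up to the sign of $f$. They form a basis only for $p=1$. In this basis $\av=-dz_1-(-f)$ has negative coordinates, so (B) and (C) hold.

III) Two colored ends $(pe+f)/d$ and $(qe-f)/d$, with $p,q\ge1$, span a sublattice of index $(p+q)/d$. They form a basis only for $d=2$ and $p=q=1$. Then $\av=-z_1-z_{-1}$, so (B) and (C) hold.

Smoothness is again decided by Lemma \ref{ends}. $\square$

\medskip

Theorems \ref{irr} and \ref{dec}, with the statement on colors in \S\ref{ample}, give Theorem 5.1 of \cite{Ru12}. Theorem \ref{reductive} gives Theorem 5.3. The parameter $r$ used there is related to ours by $p=r$ for $d=1$ and $p=2r+1$ for $d=2$.

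\section{Quasi-Fano varieties}

Let $s=2$. Lemmas \ref{inner} and \ref{ends} describe the ends without any Fano hypothesis. As seen in \S3, the two ends of a chain with $n\ge2$ are therefore one of the pairs
\begin{equation}\label{pairs}
\{e_1,e_2\},\qquad\{u,e_i\}\ \text{ for }(A_2,Q^\vee),\qquad\{u^i_p,e_i\}\ \text{ for $R$ reducible and }c_i=1.
\end{equation}
Each pair is a basis, except for $\{e_1,e_2\}$ when $d>1$. The coordinates of the coroots in these bases were computed in \S3, where we also found the chains with $n=1$. So the next statement is an explicit list. The chains of item 3 are those of \cite{Ru12}, Lemma 5.5.

\begin{thm}
Let $s=2$. A locally factorial compactification is quasi-Fano if and only if its chain is one of the following, whatever the choice of the colors:
\begin{enumerate}
\item a chain with one vector;
\item $(e_1,(e_1+e_2)/2,e_2)$, with $d=2$;
\item $(v,v+w,\dots,v+rw,w)$ with $r\ge0$, where $\{v,w\}$ is one of the bases in (\ref{pairs}), and each simple coroot $\av=xv+yw$ satisfies $y-(r-1)x\le a_\al$, and also $x\le a_\al$ if $r\ge1$.
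\end{enumerate}
It is smooth if and only if its colored ends satisfy (\ref{smooth}).
\end{thm}

\noindent{\em Proof.} I) Only nefness has to be checked. Outside $V$, the cone of a colored end with root $\al_i$ lies in the region $\al_i>0\ge\al_j$. So the maximal cones form an ordinary fan in the plane, and such a fan has a strictly convex integral piecewise linear function. Take its values as coefficients of the divisors spanning the cones, and give large coefficients to the remaining colors. The resulting divisor $A$ is ample by (\ref{brion}). All coefficients of $-K_X$ are positive, so $-NK_X-A$ is effective for large $N$. Hence $X$ is projective and $-K_X$ is big.

II) Suppose $-K_X$ nef and $n\ge3$. Since $V$ contains no opposite vectors, we have $b_j\in\{1,2\}$ in (\ref{b}), and no two consecutive $b_j$ equal $1$.

If all $b_j$ equal $2$, the chain is an arithmetic progression. Its ends span a sublattice of index $n-1\ge2$, and their difference is not primitive. So the ends are $e_1,e_2$ and $d=n-1$. The case $(A_2,Q^\vee)$ is excluded, because there $e_1-e_2=\av_2-\av_1$ is primitive. This leaves item 2.

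Otherwise some $b_j$ equals $1$. The pattern $(b_{j-1},b_j,b_{j+1})=(2,1,2)$ would give $v_{j-2}+v_{j+2}=0$, so $b_j=1$ forces $j\in\{2,n-1\}$. Reversing the chain if necessary, we have $b_{n-1}=1$. Put $w=v_n$. Then $v_{j+1}-v_j=w$ for $j=n-2$, and hence for $2\le j\le n-2$. If $n\ge4$, then $b_2=1$ would give $v_1=-w$; so $b_2=2$ and $v_2-v_1=w$ as well. The chain therefore has the form in item 3.

III) We conclude by Lemma \ref{ignore}. In item 1 there is no condition. In item 2 the only form $k_j$ equals $1$ on the chain and $-1$ on both coroots. In item 3 the forms $k_j$ send $xv+yw$ to $y-(r-1)x$ and, if $r\ge1$, to $x$. They are at most $1$ on the chain, so only the stated inequalities remain. $\square$

\end{document}
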